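# The two-phase Serrin problem with an arbitrary inclusion: existence, uniqueness and a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavallina solved the two-phase Serrin problem for inclusions that are small Lipschitz deformations of a ball. We solve it for every bounded measurable inclusion, every conductivity and every large volume. For a poorly conducting inclusion, our solutions are the only ones whose boundary is far from the inclusion. For a highly conducting inclusion this is false, even when the inclusion is a ball, and we find the asymptotically exact distance at which uniqueness fails. We also extend Cavallina's local theorem from Lipschitz deformations to perturbations that are small in measure.

## 1. Introduction

Let $N\ge2$, let $D\subset\mathbb R^N$ be bounded and measurable with $|D|>0$, and let $\sigma=1+(\sigma_c-1)\mathbf 1_D$ with $0<\sigma_c\ne1$. A *solution* is a bounded connected open set $\Omega\supset\overline D$, of class $C^{1,\alpha}$ for some $\alpha>0$, for which the problem
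$$-\operatorname{div}(\sigma\nabla u)=N\ \text{ in }\Omega,\qquad u=0,\quad|\nabla u|=c\ \text{ on }\partial\Omega\tag{1}$$
is solvable for some constant $c=c(\Omega)$. The boundary is then analytic and $u$ is smooth up to it ([KN]; see also [C3]).

Define $R(\Omega)$ by $|\Omega|=|B_{R(\Omega)}|$, and put $d(\Omega)=\operatorname{dist}(D,\partial\Omega)$. By the isoperimetric inequality, $c=N|\Omega|/|\partial\Omega|\le R$. We write $S=\partial B_1$, $\omega=|S|$ and
$$O_g=\{r\theta:\theta\in S,\ 0\le r<1+g(\theta)\}.$$

### Previous results

Cavallina and Yachimura [CY1] posed the *outer problem*: given $D$, find a solution of prescribed volume. They solved it near the pair $(B_\rho,B_1)$, for $C^{2,\alpha}$-small deformations of $B_\rho$, provided $\sigma_c$ is not in
$$\Sigma_\rho=\left\{\frac{k(N+k-1)-(N+k-2)(k-1)\rho^{2-N-2k}}{k(N+k-1)+k(k-1)\rho^{2-N-2k}}:k=1,2,\dots\right\}\subset(-\infty,1].$$
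Cavallina [C1, Theorem II] extended this to Lipschitz-small deformations, with uniqueness near $B_1$. This is the theorem we improve.

The other results I know of are the following.

- Nondegenerate solutions persist under small deformations, and there is a version near the one-phase ball for a restricted space of perturbations [C2].
- For $D=B_\rho$, nonradial solutions bifurcate from values in $\Sigma_\rho$ [CY2].
- If a solution exists and $|D|$ or $|\sigma_c-1|$ is small, then it is close to a ball, with constants depending on its diameter and $C^{1,\alpha}$ modulus [CPY]; see also [DPV].
- Solutions have no "tentacles" and no flat boundary parts [C3].

None of these gives existence for a general inclusion, or uniqueness outside a small neighbourhood of a known solution.

### New results

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^N;\mathbb R^N)$ onto gradient fields. On $L^2(D;\mathbb R^N)$ define
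$$\mathcal M=\big((\sigma_c-1)^{-1}+\mathbf 1_D\Pi\mathbf 1_D\big)^{-1}.$$
The operator in parentheses is self-adjoint with spectrum in $[\frac1{\sigma_c-1},\frac{\sigma_c}{\sigma_c-1}]$. Hence $\mathcal M$ is definite, with the sign of $\sigma_c-1$, and $\mathcal M^{\pm1}$ are bounded in terms of $\sigma_c$. Set
$$Ma=\int_D\mathcal M[a]\,dy\quad(a\in\mathbb R^N),\qquad z_D=M^{-1}\int_D\mathcal M[y]\,dy,\qquad\beta_N=\frac{N(N-1)}{2^{N+1}\omega}.$$
The definite symmetric matrix $M$ is the classical polarization tensor [AK]. Let $\mu_{\max}$ be its largest eigenvalue.

**Theorem A (existence).** For every $R\ge R_0=C(N,\sigma_c)\operatorname{diam}D$ there is a strictly convex solution $\Omega_R$ of volume $|B_R|$. The boundaries $\partial\Omega_R$ foliate $\mathbb R^N\setminus\Omega_{R_0}$, and $\partial\Omega_R$ is within distance $O(R^{-N-1})$ of $\partial B_R(z_D)$.

We call these solutions *central*. The next theorem assumes nothing about the shape or topology of a competitor, and no uniform regularity.

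**Theorem B (uniqueness).**

1. If $\sigma_c<1$, there is $L=L(D,\sigma_c)$ such that every solution with $d\ge L$ is central.
2. If $\sigma_c>1$, every sequence of non-central solutions with $d\to\infty$ has a subsequence along which $d^{N+1}/c\to\beta_N\mu$ for an eigenvalue $\mu$ of $M$. Consequently, for each $\eta>0$ there is $L$ such that every solution with $d\ge L$ and $d^{N+1}\ge(1+\eta)\beta_N\mu_{\max}R$ is central.

**Theorem C (sharpness).** If $\sigma_c>1$, then for every large $R$ there are at least two non-central solutions of volume $|B_R|$. One of them satisfies $d^{N+1}/R\to\beta_N\mu_{\max}$ as $R\to\infty$.

Thus both the exponent and the constant in Theorem B(2) are optimal. For $D=B_1$ one has $M=\omega\frac{\sigma_c-1}{\sigma_c+N-1}I$. Theorem C then gives nonradial solutions for every $\sigma_c>1$, a range in which nothing bifurcates from concentric balls.

The last result contains [C1, Theorem II] and removes all regularity assumptions on the perturbation.

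**Theorem D (rough perturbations).** Let $0<\rho<\rho_1<1$, $\sigma_c\notin\Sigma_\rho$, $m\ge1$ and $0<\alpha<1$. There are $\eta,\eta',C>0$ with the following property. For every measurable $D\subset B_{\rho_1}$ with $|D\triangle B_\rho|<\eta$, there is exactly one $g$ with $\int_Sg=0$ and $\|g\|_{C^{m,\alpha}}<\eta'$ such that $O_g$ is a solution. Moreover, $\|g\|_{C^{m,\alpha}}\le C|D\triangle B_\rho|$.

We make no claim about small volumes for general $D$, or about classifying solutions with bounded $d$.

The reduction used for Theorems A and C follows the general scheme of [PS, FM]. Theorem B uses Weinberger's $P$-function [W], a weighted identity of the type in [MP, DPV], and moving planes as in [S, C3]. The statements of Theorems A and B were suggested by the theory of large constant mean curvature spheres [HY, QT].

## 2. Preliminaries

In Sections 2–5 we assume, after translating and scaling, that $D\subset B_1$.

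### 2.1. Splitting off the inclusion

Let $\Gamma$ be the fundamental solution of $-\Delta$, so $\nabla\Gamma=-x/(\omega|x|^N)$. Consider an inclusion $\xi+\varepsilon D$ compactly contained in a bounded $C^{1,\alpha}$ domain $G$, with the corresponding $\sigma$. For $f\in L^2(D;\mathbb R^N)$ put $F(\xi+\varepsilon y)=f(y)$, extended by zero, and
$$w(x)=(\Gamma*\operatorname{div}F)(x)=\varepsilon^N\int_D\nabla\Gamma(x-\xi-\varepsilon y)\cdot f(y)\,dy.\tag{2}$$
Then $\nabla w=-\Pi F$. For a constant $\kappa$, a function $u$ solves $-\operatorname{div}(\sigma\nabla u)=N\kappa$ in $G$ if and only if $u=U+w$, where $-\Delta U=N\kappa$ in $G$ and
$$f=\mathcal M[\nabla U(\xi+\varepsilon\,\cdot)].\tag{3}$$
Indeed, $\Pi$ commutes with translations and dilations, so (3) says exactly that $F=(\sigma-1)(\nabla U+\nabla w)$.

**Lemma 1.** If moreover $u=0$ on $\partial G$, then for each field $\tau(x)=Ax+\tau_0$ with $A$ skew-symmetric,
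$$\frac12\int_{\partial G}|\nabla u|^2\,\tau\cdot\nu=\int F\cdot\nabla(\tau\cdot\nabla U).$$

*Proof.* We use only $-\Delta u=N\kappa+\operatorname{div}F$ and the Dirichlet condition, so by mollification we may assume that $F$ is smooth. Then
$$\operatorname{div}\big[(\tau\cdot\nabla u)\nabla u-\tfrac12|\nabla u|^2\tau+N\kappa u\tau\big]=-(\operatorname{div}F)\,\tau\cdot\nabla u.$$
The same identity for $w$, with $\kappa=0$ and integrated over large balls, gives $\int(\operatorname{div}F)\,\tau\cdot\nabla w=0$, because $\nabla w=O(|x|^{-N})$. Now integrate the displayed identity over $G$. ∎

### 2.2. Nearly spherical domains

Let $X=C^{m,\alpha}(S)$, $Y=C^{m-1,\alpha}(S)$ and $x_g(\theta)=(1+g(\theta))\theta$. For $g$ small in $X$ and $\psi\in X$, let $H_g\psi$ be the harmonic function in $O_g$ with $(H_g\psi)\circ x_g=\psi$.

Pull back by $\Theta_g(x)=(1+\chi_0(|x|)g(x/|x|))x$, where $\chi_0$ is a cutoff equal to $0$ near $0$ and to $1$ near $1$. This gives a divergence-form equation on $B_1$ whose coefficients in $C^{m-1,\alpha}$ depend smoothly on $g$. By Schauder theory [GT, Chapter 6 and Theorem 8.34], the operator $\psi\mapsto(\nabla H_g\psi)\circ\Theta_g$, from $X$ to $C^{m-1,\alpha}(\overline B_1)$, depends smoothly on $g$. By Green's representation formula, $H_g\psi$ also depends smoothly on $g$ in every $C^k$ norm on compact subsets.

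Differentiate $(\nabla H_g\psi)\circ\Theta_g$ in $g$ and use the interior estimate for $\nabla^2H_g\psi$. At a fixed $x\in O_g$ this gives
$$|\nabla H_g\psi|\le C\|\psi\|_X,\qquad|\partial_g(\nabla H_g\psi)[\dot g]|\le C\|\psi\|_X\Big(\|\dot g\|_X+\frac{\|\dot g\|_\infty}{\operatorname{dist}(x,\partial O_g)}\Big).\tag{4}$$

Given $w$, smooth near $\partial O_g$, set
$$W=(W_0,W_1)=(w\circ x_g,\nabla w\circ x_g),\qquad\psi=g+\tfrac12g^2-W_0,\qquad U=\tfrac12(1-|x|^2)+H_g\psi.\tag{5}$$
Then $u=U+w$ vanishes on $\partial O_g$. The quantity
$$\mathcal N(g,W):=\tfrac12\big(|\nabla u|^2\circ x_g-1\big)=\tfrac12\big(|-x_g+W_1+(\nabla H_g\psi)\circ x_g|^2-1\big)\in Y$$
is a smooth function of $(g,W)\in X\times(X\times Y^N)$ near $0$.

Let $\Lambda$ be the Dirichlet-to-Neumann map of $B_1$; it multiplies spherical harmonics of degree $k$ by $k$. Then
$$\mathcal N=-(\Lambda-1)(g-W_0)+W_0-\theta\cdot W_1+O(\|g\|^2+\|W\|^2).\tag{6}$$
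Let $\pi$ be the projection onto spherical harmonics of degree at least $2$, and let $K=(\Lambda-1)^{-1}\pi$. This is a pseudodifferential operator of order $-1$. It is therefore bounded from $Y$ to $X$, and from $L^{2N-2}(S)$ to $W^{1,2N-2}(S)\subset L^\infty(S)$ [T, Chapter 13].

We normalize domains by
$$|O_g|=|B_1|,\qquad\int_{O_g}\frac x{|x|}\,dx=0,\tag{7}$$
that is, by $(1-\pi)((1+g)^N-1)=0$. The second condition says that $0$ is the *median* of $O_g$: the unique minimizer of the strictly convex function $z\mapsto\int_{O_g}|x-z|\,dx$.

Conditions (7) and $\pi\mathcal N=0$ together are equivalent to $K\mathcal N-\frac1N(1-\pi)((1+g)^N-1)=0$. By (6), this equation has the form
$$g=\mathcal LW+\mathcal R(g,W),\qquad\mathcal LW:=\pi W_0+K(W_0-\theta\cdot W_1).\tag{8}$$
Here $\mathcal R$ is a fixed smooth $X$-valued map that vanishes at $0$ together with its derivative.

Now let $w$ be given by (2), and suppose that $(g,f)$ solves (3) and (8), with $g$ small. Then $\frac12|\nabla u|^2\circ x_g=b_0+b\cdot\theta$ for some $b_0\in\mathbb R$ and $b\in\mathbb R^N$. Lemma 1 gives
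$$\frac12\int_{\partial O_g}|\nabla u|^2\nu=\int_{\partial O_g}(b\cdot\theta)\nu=\varepsilon^N\Phi,\qquad\Phi:=\int_D\nabla^2U(\xi+\varepsilon y)f(y)\,dy.\tag{9}$$
Since $g$ is $C^1$-small, $|b|\le C\varepsilon^N|\Phi|$. Hence **$\varepsilon^{-1}(O_g-\xi)$ is a solution if and only if $\Phi=0$.** Its volume radius is $1/\varepsilon$.

### 2.3. Flat free boundaries

We use De Silva's theorem [DS, Theorem 1.1, proved by iterating Lemma 4.1 there]. There are $\bar\eta,\alpha_0>0$, depending only on $N$, with the following property. Suppose that $v\ge0$ in $B_1$ satisfies

- $\Delta v=h$ in $\{v>0\}$, with $h$ continuous and $|h|\le\bar\eta$;
- $|\nabla v|=1$ on the free boundary $\partial\{v>0\}\cap B_1$, which contains $0$;
- $(x_N-\bar\eta)^+\le v\le(x_N+\bar\eta)^+$.

Then the free boundary in $B_{1/2}$ is a $C^{1,\alpha_0}$ graph with universally bounded norm.

In Sections 3–5 we fix $0<\alpha<\min(\alpha_0,1/4)$.

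## 3. Proof of Theorem A

Consider the system formed by (8), (3) and $\Phi=0$, with unknowns $(g,f,\xi)\in X\times L^2(D;\mathbb R^N)\times\mathbb R^N$. By the last expression in (2), it is defined and smooth for $(g,f,\xi,\varepsilon)$ near $0$, including $\varepsilon\le0$.

At $\varepsilon=0$ we have $W=0$, and $(0,0,0)$ is a solution. The linearization there is
$$(\dot g,\dot f,\dot\xi)\mapsto\Big(\dot g,\ \ \dot f+\mathcal M[\dot\xi-\nabla H_0\dot g(0)],\ \ -\int_D\dot f\Big).$$
It is invertible because $M$ is invertible. The implicit function theorem gives a smooth branch $(g,f,\xi)(\varepsilon)$ that contains **all** solutions of the system near $0$. By this uniqueness, the branches for $m=1$ and $m=2$ agree for small $\varepsilon$.

Take $m=2$ and put $\Omega_R=R(O_g-\xi)$ with $\varepsilon=1/R$. For large $R$ this is a strictly convex solution of volume $|B_R|$.

We next find its asymptotics. By (8), $\|g\|+\|\psi\|\le C\|W\|$. Since $f=O(\varepsilon)$, formula (2) gives $W,\psi=O(\varepsilon^{N+1})$. The equation $\Phi=0$ then yields
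$$\int_Df=\int_D(\nabla^2H_g\psi)f=O(\varepsilon^{N+2}).$$
Expanding the kernel in (2) about $y=0$ improves the bounds to $W,g,\psi=O(\varepsilon^{N+2})$. Integrating (3) over $D$ gives $\xi=-\varepsilon z_D+O(\varepsilon^{N+2})$.

By Taylor's theorem, $\partial\Omega_R$ is therefore parametrized by
$$\theta\mapsto z_D+R\theta+R^{-N-1}\Xi(1/R,\theta),$$
where $\varepsilon\mapsto\Xi(\varepsilon,\cdot)\in X^N$ is smooth near $0$. The normal velocity with respect to $R$ is $1+o(1)$, so the boundaries form a foliation for large $R$.

Finally, give $f$ the norm $(|D|^{-1}\int_D|f|^2)^{1/2}$ and divide the equation $\Phi=0$ by $|D|$. Then the derivatives of the system, and the inverse of its linearization, are bounded independently of $D\subset B_1$. So $R_0$ depends only on $N$ and $\sigma_c$. Scaling gives the statement. ∎

## 4. Proof of Theorem B

Take any sequence of solutions with $d\to\infty$. We show that a subsequence satisfies one of the following alternatives:

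- its members are eventually central;
- $d^{N+1}/c\to\beta_N\mu$ for a *positive* eigenvalue $\mu$ of $M$.

Since $M<0$ when $\sigma_c<1$, and since $c\le R$, this proves the theorem. We omit the sequence index and pass to subsequences freely. We may replace $d$ by $\operatorname{dist}(0,\partial\Omega)$, which changes it by at most $1$.

### Step 1. Rescaling

Put $\varepsilon=1/d$, $G=\Omega/d$ and $v(x)=u(dx)/\ell$, with $\ell$ chosen so that $\min_{\partial B_{1/2}}v=\frac12$. The inclusion is now $\varepsilon D$, and
$$-\operatorname{div}(\sigma\nabla v)=N\kappa\ \text{ in }G,\qquad|\nabla v|=\gamma\ \text{ on }\partial G,\qquad\kappa/\gamma=d/c.$$
We have $B_1\subset G$, and there is a point $\hat e\in S\cap\partial G$. We may assume $\hat e\to e$. By the maximum principle, $v>0$ in $G$ and $v\ge\frac12$ in $B_{1/2}$.

Let $x_1\in\partial B_{1/2}$ satisfy $v(x_1)=\frac12$. Comparison with $\frac\kappa2(\frac1{16}-|x-x_1|^2)$ on $B_{1/4}(x_1)$ gives $\kappa\le16$. Comparison at $\hat e$ with a radial harmonic function on $B_1\setminus B_{1/2}$ gives $\gamma\ge1/C$. Harnack's inequality for $v+\kappa|x|^2/2$ bounds $v$ and its derivatives on compact subsets of $B_1\setminus\{0\}$.

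Write $v=U+w$ as in §2.1, with $\xi=0$. By (2), (3) and interior estimates,
$$\|f\|\le C\big(1+\sup_{\partial B_{1/2}}|U|\big)\le C(1+\varepsilon^N\|f\|).$$
Thus $f$ is bounded, $w=O(\varepsilon^N)$ in $C^k_{\rm loc}(\mathbb R^N\setminus\{0\})$, and $U$ is bounded in $C^k_{\rm loc}(B_1)$, for every $k$. Since $U$ is superharmonic, $U\ge\frac14$ on $B_{1/2}$.

### Step 2. An energy estimate

For a function $\phi$ with $-\Delta\phi=N\kappa$, put $P[\phi]=|\nabla\phi|^2+2\kappa\phi$ and
$$V[\phi]=\phi\nabla P-P\nabla\phi-2\kappa\Big\{(x\cdot\nabla\phi)\nabla\phi-\tfrac12|\nabla\phi|^2x+N\kappa\phi x+(N-1)\phi\nabla\phi\Big\}.$$
The field in braces has divergence $\frac N2P$. Hence
$$\nabla P=2(\nabla^2\phi+\kappa I)\nabla\phi,\qquad\Delta P=2|\nabla^2\phi+\kappa I|^2,\qquad\operatorname{div}V=\phi\,\Delta P.$$
On $\partial G$ we have $V[v]\cdot\nu=-\gamma^2(\partial_\nu v+\kappa\,x\cdot\nu)$, and this has integral zero. For $r\in\{\frac14,\frac12\}$ it follows that
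$$\int_{G\setminus B_r}v\,\Delta P[v]+\int_{B_r}U\,\Delta P[U]=\int_{\partial B_r}(V[U]-V[v])\cdot\frac xr.\tag{10}$$
Therefore
$$\mathcal E:=\int_{G\setminus B_{1/4}}v\,\Delta P[v]+\int_{B_{1/2}}U\,\Delta P[U]=O(\varepsilon^N).$$
So $\kappa\to\kappa_0$ and $U\to Q$ smoothly on compact subsets of $B_1$, where
$$Q=Q(0)+a\cdot x-\tfrac12\kappa_0|x|^2.$$
By (3), $f\to\mathcal M[a]$.

The left side of Lemma 1 vanishes, because $|\nabla v|$ is constant on $\partial G$. Translations give
$$\int_D\nabla^2U(\varepsilon y)f(y)\,dy=0.\tag{11}$$
Passing to the limit in (11), and in the corresponding identity for rotations, we obtain
$$\kappa_0Ma=0,\qquad Ma\cdot Aa=0\ \text{ for all skew-symmetric }A.\tag{12}$$

### Step 3. The Neumann constant is bounded

Extend $v$ by zero. Since $P[v]$ is subharmonic in $G\setminus B_{1/2}$, we have $|\nabla v|\le C\gamma$ outside $B_{1/2}$.

Fix $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. Set
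$$E=P[v]-P[U],\qquad\widetilde P=\chi P[U]+(1-\chi)P[v]-\gamma^2.$$
Then $\widetilde P=P_1+P_2$, where $P_1=P_2=0$ on $\partial G$ and
$$\Delta P_1=\chi\Delta P[U]+(1-\chi)\Delta P[v]\ge0,\qquad\Delta P_2=-2\nabla\chi\cdot\nabla E-E\Delta\chi.$$

Let $\zeta\in H^1_0(G)$ solve $-\Delta\zeta=\mathbf 1_{B_{1/2}}$, and put $\lambda=\max\zeta$. The maximum principle gives $\zeta\le2\lambda v$, $P_1\le0$ and $|P_2|\le C\varepsilon^N\zeta$. With Green's identity, we get
$$\int_{B_{1/2}}|P_1|=\int_G\zeta\,\Delta P_1\le C\lambda\mathcal E,\qquad|P_2|\le C\lambda\varepsilon^N\min(1,v).\tag{13}$$
Integrating $\widetilde P$ over $B_{1/2}$ now gives $\gamma^2\le C+C\lambda\varepsilon^N$.

If $N\ge3$, then $\zeta\le\Gamma*\mathbf 1_{B_{1/2}}$, so $\lambda\le C$.

If $N=2$, we show that $\lambda\le C\gamma$. In $B_1$, the function $\zeta$ is a fixed positive function plus a nonnegative harmonic one, and its maximum is attained in $\overline B_{1/2}$. Harnack's inequality gives $\zeta\ge c_1\lambda$ on $B_{1/2}$. On the other hand, $\zeta\le2\lambda v\le c_1\lambda/2$ on $B_r(\hat e)$, where $r=c_2/\gamma\le\frac14$ and $c_2$ is small. Integrating along the unit segments parallel to $\hat e$ that join $B_r(0)$ to $B_r(\hat e)$, we find
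$$\frac{\lambda^2}{C\gamma}\le\int|\nabla\zeta|^2=\int_{B_{1/2}}\zeta\le C\lambda.$$

In every dimension, then, $\gamma$ and $\lambda$ are bounded. So $\gamma\to\gamma_0>0$, and by (13) the constant $P[Q]$ equals $\gamma_0^2$.

The Lipschitz bound gives $v\to v_0\ge0$ locally uniformly on $\mathbb R^N\setminus\{0\}$, and $Q(e)=0$. Compact subsets of $\{v_0>0\}$ eventually lie in $G$, so $v_0$ is analytic on that set. By analytic continuation, $v_0=Q$ on the connected set $\{Q>0\}\setminus\{0\}$.

### Step 4. The case $\kappa_0>0$

By (12), $a=0$. Hence $f\to0$, $Q=\frac{\kappa_0}2(1-|x|^2)$ and $\gamma_0=\kappa_0$. Let $x_0$ be a point of $\overline G$ farthest from the origin, and put $r_*=|x_0|$. We claim that $r_*\to1$.

Let $\theta\in S$ and $s>(r_*+\varepsilon)/2$. The cap $G\cap\{x\cdot\theta>s\}$ and its reflection in $\{x\cdot\theta=s\}$ both lie in $\{x\cdot\theta>\varepsilon\}$, where $\sigma=1$. So Serrin's moving plane argument [S] applies in this range of $s$. If a critical position occurred there, Hopf's lemma or Serrin's corner lemma would make $G$ symmetric about that plane. This is impossible, because $0\in G$. Thus all these reflected caps lie in $G$.

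Reflecting $x_0$ in these planes shows that $G$ contains the open set
$$\{x:\ (r_*+\varepsilon)|x-x_0|<r_*^2-|x|^2\}.$$
This set contains $B_r(x_0/r_*)$ whenever $r_*(1-r-\varepsilon)>(1+r)^2$. If $r_*\not\to1$, a fixed ball centred on $S$ therefore lies in $G$ along a subsequence. On that ball $v_0$ is analytic, hence equal to $Q$. But $Q$ changes sign there, a contradiction. The claim follows.

We now have $B_1\subset G\subset B_{1+o(1)}$, and $v\to Q^+$ uniformly near $S$. For a small fixed $r$, and far enough along the sequence, De Silva's theorem applies after a rotation to $v(x+r\,\cdot)/(\gamma r)$ at every $x\in\partial G$. By compactness, $\partial G\to S$ in $C^{1,\alpha}$.

Translate the median of $G$, which tends to $0$, to the origin, and rescale to volume $|B_1|$. This produces solutions of the system of Section 3, with $m=1$ and parameter $1/R(\Omega)\to0$, whose unknowns $(g,f,\xi)$ tend to $0$. By local uniqueness, $\Omega$ is eventually central.

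### Step 5. The case $\kappa_0=0$

Now $Q$ is affine and nonnegative on $B_1$. It vanishes at $e$, and its minimum on $\partial B_{1/2}$ is $\frac12$. So $Q=1-x\cdot e$. By (12), $Me=\mu e$ for some $\mu\ne0$. Thus $\int_Df\to-\mu e$ and, smoothly on compact subsets of $B_1\setminus\{0\}$,
$$\varepsilon^{-N}w\to w_0=-\mu\,\partial_e\Gamma,\qquad\varepsilon^{-N}E\to E_0=2\mu\,\partial_e^2\Gamma.$$
Consequently
$$\varepsilon^{-N}(V[v]-V[U])\to Q\nabla E_0-E_0\nabla Q-\nabla w_0.$$
On spheres about $0$, the functions $w_0$ and $E_0$ are spherical harmonics of degrees $1$ and $2$, while $Q$ has only degrees $0$ and $1$. So the limit field has zero flux through these spheres, and (10) improves to
$$\mathcal E=o(\varepsilon^N).$$

The entries of $\nabla^2U+\kappa I$ are harmonic, so $|\nabla^2U+\kappa I|^2\le C\mathcal E$ on $B_{1/8}$. With (13) and interior estimates, this gives $\nabla P_1=o(\varepsilon^N)$ on $B_{1/16}$.

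By (13), $\varepsilon^{-N}P_2$ converges locally smoothly in the half-space $\{x\cdot e<1\}$ to a function $Z$ with
$$|Z|\le C\min(1,Q),\qquad\Delta Z=\Delta\big((1-\chi)E_0\big).$$
Let $x^*$ be the reflection of $x$ in $\{x\cdot e=1\}$. A bounded harmonic function in a half-space with zero boundary values vanishes. Therefore $Z(x)=(1-\chi)E_0(x)-E_0(x^*)$, and
$$\partial_eZ(0)=2\mu\,\partial_e^3\Gamma(2e)=-2\mu\beta_N.$$

Near $0$ we have $\nabla P[U]=\nabla P_1+\nabla P_2$. Uniformly for $y\in D$, it follows that
$$\begin{aligned}\nabla^2U(\varepsilon y)\nabla U(0)&=-\kappa\nabla U(0)+\tfrac12\nabla P[U](\varepsilon y)+O\big(\sqrt{\mathcal E}(\kappa+\sqrt{\mathcal E})\big)\\&=\kappa e+\tfrac12\varepsilon^N\nabla Z(0)+o(\kappa+\varepsilon^N).\end{aligned}$$
Taking the scalar product of (11) with $\nabla U(0)$ gives
$$0=-\kappa\mu+\beta_N\mu^2\varepsilon^N+o(\kappa+\varepsilon^N).$$
Since $\kappa>0$, this forces $\mu>0$ and $\kappa\varepsilon^{-N}\to\beta_N\mu$. Finally $\gamma_0=1$, so $d^{N+1}/c=\kappa\varepsilon^{-N}/\gamma\to\beta_N\mu$. ∎

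## 5. Proof of Theorem C

Here $M>0$, and we take $m=1$. For $e\in S$ put
$$q(e)=\frac N{2^{N+1}\omega}\big(|Me|^2+(N-2)(Me\cdot e)^2\big).$$
Fix $0<t_0<t_1$ such that
$$t_1^{-N-1}q(e)<Me\cdot e<t_0^{-N-1}q(e)\qquad\text{for all }e\in S.\tag{14}$$
Let $\varepsilon=1/R$ and $\delta=\varepsilon^{N/(N+1)}$, so that $\varepsilon^N=\delta^{N+1}$ and $\varepsilon=o(\delta)$. We let $\xi$ range over the shell
$$\mathcal A=\{(1-t\delta)e:\ t_0\le t\le t_1,\ e\in S\}.$$
All estimates below are uniform on $\mathcal A$ as $\varepsilon\to0$.

### Step 1. Solving (3) and (8)

Put $\|g\|_*=\|g\|_X+\delta^{-1/2}\|g\|_\infty$ and
$$\mathcal B=\{(g,f):\ \|g\|_*\le\delta^{3/4},\ \|f\|\le2|D|^{1/2}\|\mathcal M\|\}.$$
Let $T_1$ and $T_2$ be the right sides of (8) and (3). We show that $T=(T_1,T_2)$ is a contraction of $\mathcal B$.

On $\mathcal B$ we have $\|g\|_\infty\le\delta^{5/4}$. So the ball $B'=B_{t_0\delta/2}(\xi)$ lies in $O_g$, at distance at least $t_0\delta/4$ from the boundary. By (2),
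$$|\nabla^kw(x_g(\theta))|\le C_k\|f\|\,\delta^{N+1}(\delta+|\theta-e|)^{1-N-k}.$$
Hence the norms of $\nabla^kw\circ x_g$ in $L^\infty$, $C^\alpha$ and $L^{2N-2}$ are at most $C\|f\|$ times $\delta^{2-k}$, $\delta^{2-k-\alpha}$ and $\delta^{5/2-k}$, respectively. Write
$$\|W\|=\|W_0\|_X+\|W_1\|_Y,\qquad|W|_0=\|W_0\|_\infty+\|W_1\|_{L^{2N-2}}.$$
The pair $W$ is linear in $f$, and
$$\|W\|\le C\delta^{1-\alpha}\|f\|,\qquad|W|_0\le C\delta^{3/2}\|f\|.\tag{15}$$

Next, $\partial_gW[\dot g]=\big(\theta\cdot\nabla w\circ x_g,\ (\nabla^2w\circ x_g)\theta\big)\dot g$. We have $\|\dot g\|_\infty\le\delta^{1/2}\|\dot g\|_*$ and, by interpolation, $\|\dot g\|_{C^\alpha}\le C\delta^{(1-\alpha)/2}\|\dot g\|_*$. The product rule gives
$$\|\partial_gW[\dot g]\|\le C\delta^{1/2-\alpha}\|\dot g\|_*,\qquad|\partial_gW[\dot g]|_0\le C\delta\|\dot g\|_*.\tag{16}$$

The two mapping properties of $K$ give $\|\mathcal LW\|_*\le C(\|W\|+\delta^{-1/2}|W|_0)$. On $\mathcal B$ we have $\|g\|_X+\|W\|\le C\delta^{3/4}$. So $\|\mathcal R\|_X\le C\delta^{3/2}$, and the derivative of $\mathcal R$ is $O(\delta^{3/4})$ in the unweighted norms.

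Combine these facts with (15) and (16), and use (4) on $B'$. A dot denotes the derivative in the direction $(\dot g,\dot f)$. We obtain
$$\|T_1\|_*\le C\delta^{1-\alpha},\qquad\|\dot T_1\|_*\le C\delta^{1/4}\|\dot g\|_*+C\delta^{1-\alpha}\|\dot f\|,$$
$$\|T_2+\mathcal M[e]\|\le C\delta^{3/4},\qquad\|\dot T_2\|\le C\|\dot g\|_*+C\delta^{1-\alpha}\|\dot f\|.$$
Since $\alpha<\frac14$, the map $T$ sends $\mathcal B$ into its interior. Its Lipschitz constant for the norm $\|g\|_*+\delta^{1/4}\|f\|$ is $O(\delta^{1/4})$.

So $T$ has a unique fixed point $(g,f)\in\mathcal B$. It depends smoothly on $\xi$ by the implicit function theorem, and
$$\int_Df=p+o(1),\qquad p:=-Me.$$

### Step 2. The reduced equation

We claim that
$$\Phi(\xi)=Me-t^{-N-1}q(e)\,e+o(1).\tag{17}$$
It suffices to prove this along sequences on which $(t,e)$ converges.

Let $\psi_0=K\big((w-\partial_rw)|_S\big)$ and $h=H_0\psi_0$. By (15), $\|\psi_0\|_X\le C\delta^{1-\alpha}$. By (8),
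$$\psi=K(W_0-\theta\cdot W_1)-(1-\pi)W_0+\mathcal R+\tfrac12g^2.$$
The last three terms are $O(\delta^{3/2})$ in $X$. Integrating (16) from $0$ to $g$ gives $\|\psi-\psi_0\|_X\le C\delta^{5/4-\alpha}$. Then (4) gives $|\nabla(H_g\psi-h)|\le C\delta^{5/4-\alpha}$ on $B'$. By interior estimates, on the inclusion we have
$$\nabla^2U=-I+\nabla^2h+O(\delta^{1/4-\alpha}),\qquad\nabla^2h=O(\delta^{-\alpha}).\tag{18}$$

*Normal component.* The function $Z=x\cdot\nabla h-h$ is harmonic in $B_1$, and $\nabla Z=(\nabla^2h)x$. On $S$,
$$Z=(\Lambda-1)\psi_0=\pi(w-\partial_rw)=-\partial_rw+O(\delta^{3/2}).$$
Thus $\delta^{-1}Z(e+\delta y)$ is uniformly bounded. By (2), its boundary values converge locally uniformly to $-\partial_e\partial_p\Gamma(y+te)$ on $\{y\cdot e=0\}$.

By Poisson's formula, $\delta^{-1}Z(e+\delta y)$ converges locally smoothly in $\{y\cdot e<0\}$ to the bounded harmonic extension of these values. That extension is $-(\partial_e\partial_p\Gamma)(y^*+te)$, where $y^*=y-2(y\cdot e)e$.

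Write $p=p'+p_ee$ with $p'\perp e$, so that $\partial_{p^*}\partial_p=\partial_{p'}^2-p_e^2\partial_e^2$. On the inclusion,
$$p\cdot\nabla Z\to-(\partial_{p^*}\partial_p\partial_e\Gamma)(2te)=-\frac{N\big(|p'|^2+(N-1)p_e^2\big)}{\omega(2t)^{N+1}}=-t^{-N-1}q(e).$$
There we also have $|x-e|=O(\delta)$, so (18) gives $(\nabla^2U)e=-e+\nabla Z+o(1)$. This proves the normal component of (17).

*Tangential components.* Apply Lemma 1 with $\tau=Ax$. We have $Ax\cdot\nu=O(\|g\|_X)$ on $\partial O_g$, and $\int_{\partial O_g}Ax\cdot\nu=0$. So the left side is $O(|b|\delta^{3/4})$. By (9) and (18), $|b|\le C\varepsilon^N\delta^{-\alpha}$, and the left side is $o(\varepsilon^N)$.

The right side equals
$$\varepsilon^N\int_Df\cdot\big(A^T\nabla U+\nabla^2U\,A(\xi+\varepsilon y)\big)\,dy=\varepsilon^N\big((\Phi-Me)\cdot Ae+o(1)\big).$$
Since the vectors $Ae$ span $e^\perp$, this completes the proof of (17).

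### Step 3. The field $\Phi$ is a gradient

Let $J(\xi)=N\int_{O_g}u$. Regard it as a functional of the domain $O_g-\xi$, in which the inclusion $\varepsilon D$ is fixed. When $\xi_i$ varies, the boundary moves with velocity $-\mathbf e_i+(\partial_{\xi_i}g)\theta$. This motion can be realized by a deformation supported away from the inclusion. Hadamard's formula [HP, Chapter 5] gives
$$\partial_{\xi_i}J=-\int_{\partial O_g}|\nabla u|^2\nu_i+2\int_S(b_0+b\cdot\theta)(1+g)^{N-1}\partial_{\xi_i}g\,d\theta.$$
The last integral vanishes, as one sees by differentiating (7). By (9), $\Phi=\nabla j$ with $j=-J/(2\varepsilon^N)$.

### Step 4. Conclusion

By (14) and (17), $\nabla j$ points strictly into $\mathcal A$ on both boundary spheres. The shell $\mathcal A$ has Lusternik–Schnirelmann category $2$. So $j$ has at least two interior critical points, one of which is a maximum point.

Each critical point gives a solution $R(O_g-\xi)$ of volume $|B_R|$. These solutions are distinct, because their medians $-R\xi$ are distinct. They satisfy
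$$d=Rt\delta(1+o(1))=tR^{1/(N+1)}(1+o(1)),$$
so they are not central.

The shell has thickness $O(\delta)$, so (17) shows that $j-\frac12Me\cdot e$ has oscillation $o(1)$ on $\mathcal A$. At a maximum point of $j$ we therefore have $Me\cdot e\to\mu_{\max}$. It follows that $Me-\mu_{\max}e\to0$ and $q(e)\to\beta_N\mu_{\max}^2$. Now $\Phi=0$ and (17) give $t^{N+1}\to\beta_N\mu_{\max}$. ∎

## 6. Proof of Theorem D

We use the response operator of $D$, rather than its shape, as the parameter in the implicit function theorem.

Fix $\rho_2\in(\rho_1,1)$. Let $\mathcal U$ be the space of bounded functions on $B_{\rho_2}$ with constant Laplacian. Let $\mathcal W$ be the space of bounded harmonic functions on $\{|x|>\rho_2\}$. Both carry the supremum norm. Writing $\mathcal M_D$ for $\mathcal M$, define
$$\mathcal S_D:\mathcal U\to\mathcal W,\qquad\mathcal S_DU=\Gamma*\operatorname{div}(\mathcal M_D\nabla U).$$
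The subscript $0$ on $\mathcal S$, $\mathcal M$, $q$ and $E$ will refer to $D=B_\rho$.

### Step 1. Dependence on $D$

We claim that
$$\|\mathcal S_D-\mathcal S_0\|\le C|D\triangle B_\rho|.\tag{19}$$
Work in $L^2(B_{\rho_1};\mathbb R^N)$, with $\Pi$ compressed to this space, and put $q_D=(\sigma_c-1)\mathbf 1_D$. The operator $(1+\Pi q_D)^{-1}=1-\Pi\mathcal M_D$ is bounded uniformly in $D$, and
$$\mathcal M_D=q_D(1+\Pi q_D)^{-1}=(1+q_D\Pi)^{-1}q_D.$$

Let $\|U\|\le1$ and $|x|>\rho_2$, and put $U'=-\Gamma(x-\cdot)$. Set $E_D=(1+\Pi q_D)^{-1}\nabla U$ and $E_0'=(1+\Pi q_0)^{-1}\nabla U'$. The resolvent identity gives
$$(\mathcal S_D-\mathcal S_0)U(x)=\int(q_D-q_0)E_D\cdot E_0',\qquad E_D-E_0=-(1+\Pi q_D)^{-1}\Pi(q_D-q_0)E_0.$$
By §2.1, $E_0$ and $E_0'$ are gradients of solutions of transmission problems across the fixed sphere $\partial B_\rho$. They are therefore uniformly bounded in $L^\infty(B_{\rho_1})$ (see, for example, [LV]). The second identity gives $\|E_D-E_0\|_{L^2}\le C|D\triangle B_\rho|^{1/2}$. Inserting this into the first and using Cauchy–Schwarz proves (19).

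### Step 2. The implicit function theorem

Let $\pi_0$ be the projection that removes the mean on $S$. With $W$ and $U$ as in (5), consider the system
$$\pi_0\mathcal N(g,W)=0,\qquad w-\mathcal SU=0.$$
The unknowns are $(g,w)\in\pi_0X\times\mathcal W$, and the parameter is a bounded operator $\mathcal S:\mathcal U\to\mathcal W$. The system is smooth. For $\mathcal S=\mathcal S_D$ it says exactly that $O_g$ is a solution.

For $\mathcal S=\mathcal S_0$ it is solved by $(0,0)$, since a radial $F$ produces $w=0$ outside $B_\rho$. With $h=H_0(\dot g-\dot w|_S)$, the linearization there is
$$(\dot g,\dot w)\mapsto\big(\pi_0[\dot g-\partial_r(h+\dot w)|_S],\ \dot w-\mathcal S_0h\big).$$
This is a compact perturbation of the isomorphism $(\dot g,\dot w)\mapsto(-\Lambda\dot g,\dot w)$ onto $\pi_0Y\times\mathcal W$. It therefore suffices to prove injectivity.

An element of the kernel gives a function $\phi=h+\Gamma*\operatorname{div}(\mathcal M_0\nabla h)$. It solves $\operatorname{div}(\sigma\nabla\phi)=0$ in $B_1$ with inclusion $B_\rho$. Since $\dot g$ and $\partial_r\phi$ both have mean zero, $\partial_r\phi=\phi=\dot g$ on $S$.

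By the transmission conditions, the radial factor of a degree-$k$ component of $\phi$ is, for $r>\rho$, a multiple of
$$r^k+a_kr^{2-N-k},\qquad a_k=\rho^{N+2k-2}\,\frac{k(1-\sigma_c)}{k\sigma_c+N+k-2}.$$
A nonzero component with $k\ge1$ requires $k-1=(N+k-1)a_k$. Solving for $\sigma_c$ gives $\sigma_c\in\Sigma_\rho$, which is excluded. Hence $\dot g=0$ and $\phi=0$. Then $\mathcal M_0\nabla h=q_0\nabla\phi=0$, so $\dot w=0$.

The implicit function theorem and (19) now give existence, the stated estimate, and uniqueness among small pairs $(g,w)$.

It remains to see that $w$ is small whenever $g$ and $\mathcal S-\mathcal S_0$ are small. The second equation of the system is affine in $w$. At $(g,\mathcal S)=(0,\mathcal S_0)$ its linear part is the identity plus a compact operator. It is injective, by uniqueness for the Dirichlet problem, and hence invertible. So this equation determines $w$ continuously from $(g,\mathcal S)$, and uniqueness holds among all small $g$. ∎
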